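\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\Gm{\mathcal G_{\mathrm{mod}}}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\Q{\mathcal Q}
\def\LL{\mathcal L}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\B{\mathcal B}
\def\CC{\mathcal C}

\title[NLS ground states on grids with unbounded defects]{NLS ground states on grids with unbounded defects: short proofs and nonexistence for every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the theorems of Borrelli, Cangiotti, Dovetta and Tentarelli on normalized nonlinear Schr\"odinger ground states on square grids with unbounded defects. For the half-grid with a half-ladder attached, we replace their asymptotic and blow-up analysis by a counting argument: every edge lies in exactly three members of an explicit family of subgraphs, each of which folds onto the ladder. This excludes ground states for every mass, including the intermediate masses that were left open. The dimensional crossover on the half-grid and on the quarter-grid follows from one compactness argument, common to both graphs.
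\end{abstract}

\maketitle

\section{Introduction and main results}

On a metric graph $\M$, standing waves of the focusing nonlinear Schr\"odinger equation with Kirchhoff conditions correspond to solutions of
\begin{equation}\label{eq:nls}
u''+|u|^{p-2}u=\lambda u\quad\text{on each edge},\qquad \sum_{e\succ \mathbf v}\frac{du}{dx_e}(\mathbf v)=0\quad\text{at each vertex }\mathbf v .
\end{equation}
Throughout the paper $p\in(2,6)$. Let $H^1_\mu(\M)$ be the set of functions $u\in H^1(\M)$ with mass $\|u\|_{L^2(\M)}^2=\mu>0$, and put
\[
E(u,\M):=\frac12\int_\M|u'|^2\,dx-\frac1p\int_\M|u|^p\,dx,\qquad \E_\M(\mu):=\inf_{u\in H^1_\mu(\M)}E(u,\M).
\]
A minimizer is called a \emph{ground state with mass $\mu$}. It solves \eqref{eq:nls} for some $\lambda\in\R$.

Adami, Dovetta, Serra and Tilli \cite{ADST} studied this problem on the square grid $\Gamma=(\R\times\Z)\cup(\Z\times\R)$. They found a \emph{dimensional crossover}: a critical mass appears for every power between the two-dimensional critical exponent $4$ and the one-dimensional one $6$. Dovetta and Tentarelli \cite{DT} considered grids from which clusters of edges, called defects, are removed, and treated ground states when the defects are bounded. Borrelli, Cangiotti, Dovetta and Tentarelli \cite{BCDT} then turned to unbounded defects. Their results involve the half-grid, the quarter-grid, the ladder, and the half-grid with a half-ladder attached:
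\[
\HH:=\Gamma\cap\{x\le0\},\qquad \Q:=\HH\cap\{y\ge0\},\qquad \LL:=\Gamma\cap\{0\le y\le1\},\qquad \G:=\HH\cup\LL .
\]

Our purpose is to give simpler proofs of all four main theorems of \cite{BCDT}. We begin with \cite[Theorem 1.1]{BCDT}. We include in the statement the case $X=\Gamma$, due to \cite{ADST}, since the same proof covers it.

\begin{theorem}[Dimensional crossover]\label{thm:cross}
Let $X\in\{\Q,\HH,\Gamma\}$.
\begin{enumerate}
\item If $p\in(2,4)$, then $-\infty<\E_X(\mu)<0$ and ground states exist for every $\mu>0$.
\item If $p\in[4,6)$, there is $\mu_{p,X}>0$ such that $\E_X(\mu)=0$ for $\mu\le\mu_{p,X}$ and $\E_X(\mu)<0$ for $\mu>\mu_{p,X}$. Ground states exist for $\mu>\mu_{p,X}$ and do not exist for $\mu<\mu_{p,X}$. If $p>4$, they also exist for $\mu=\mu_{p,X}$.
\item If $p\in[4,6)$, then $\mu_{p,\Q}\le\mu_{p,\HH}\le\mu_{p,\Gamma}$, and both inequalities are strict if $p>4$.
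\item Let $(X,Y)$ be $(\Q,\HH)$ or $(\HH,\Gamma)$. Then $\E_X(\mu)=\E_Y(\mu)$ if $p\in[4,6)$ and $\mu\le\mu_{p,X}$, while $\E_X(\mu)<\E_Y(\mu)$ in all other cases.
\end{enumerate}
\end{theorem}

The proof in \cite{BCDT} uses separate existence criteria for $\HH$ and $\Q$, the second of which requires cutting $\Q$ along its diagonal and excising a union of squares. Here we translate the graph together with the minimizing sequence, so that the maximum stays on a fixed edge. The limit is a ground state, at the same level, on one of $\Q$, $\HH$, $\Gamma$. A strict comparison of levels then shows that it lives on the graph we started from.

On $\G$, ground states are excluded in \cite[Theorem 1.2]{BCDT} for small masses, by energy asymptotics, and in \cite[Theorem 1.3]{BCDT} for large masses, by a blow-up analysis. The remaining masses are left there as an open problem. The next result contains both theorems and settles that problem.

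\begin{theorem}[Nonexistence for every mass]\label{thm:noex}
For every $p\in(2,6)$ and every $\mu>0$, one has $\E_\G(\mu)=\E_\LL(\mu)$, and $\G$ has no ground state with mass $\mu$.
\end{theorem}

The proof combines two devices from linear spectral theory. One is the push-down of a function along a covering map, which Ballmann, Matthiesen and Polymerakis \cite[Section 4]{BMP} use on Riemannian manifolds. The other is summation over subgraphs that contain each edge the same number of times, used for eigenvalue bounds by Amini and Cohen-Steiner \cite{AC} and by Mugnolo and Pl\"umer \cite{MP}. The new point is that $\G$ has such a family of subgraphs, all of which are coverings of the ladder.

Finally, we recover \cite[Theorem 1.4]{BCDT}.

\begin{theorem}\label{thm:mod}
Let $p\in(2,6)$. Let $\Gm$ be a connected graph with a vertex of degree $1$, obtained from $\G$ by deleting finitely many edges outside $\LL$ (and any vertex left isolated). Then there are $\mu_2>\mu_1>0$ such that ground states on $\Gm$ do not exist for $\mu<\mu_1$ and exist for $\mu>\mu_2$.
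\end{theorem}

Beyond textbook facts, the only result used without proof is the Brezis--Lieb lemma \cite{BL}: if $(f_n)_n$ is bounded in $L^p$ and $f_n\to f$ a.e., then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects elementary estimates, a compactness lemma and a comparison principle. Theorems \ref{thm:cross}, \ref{thm:noex} and \ref{thm:mod} are proved in Sections \ref{sec:cross}, \ref{sec:noex} and \ref{sec:mod}. For Theorem \ref{thm:noex} one needs only Proposition \ref{prop:cover} and the fact that ground states have no zeros.

\section{Preliminary results}\label{sec:pre}

All graphs are connected, infinite, locally finite and without loops, and their edges have length $1$. We regard $\R$ and $\R^+$ as such graphs. The letters $C,c$ denote positive constants depending only on $p$ and on the graph. We set
\[
\beta:=\frac{p-2}{6-p},\qquad\text{so that}\qquad (1+\beta)\,\frac{p-2}2=2\beta .
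\]

\subsection{Elementary estimates}
The facts in this subsection are standard; compare \cite{ADST}. A function $u\in H^1_\mu(\M)$ tends to zero at infinity. Integrating $(u^2)'$ along a path to infinity gives $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$, and hence
\begin{equation}\label{eq:gn1}
\|u\|_q^q\le 2^{\frac{q-2}2}\mu^{\frac{q+2}4}\|u'\|_2^{\frac{q-2}2}\qquad\forall q\ge2 .
\end{equation}
Since $p<6$, it follows that $\E_\M(\mu)$ is finite, that minimizing sequences are bounded in $H^1$, and that
\begin{equation}\label{eq:kin}
E(u,\M)\le0\quad\Longrightarrow\quad\|u'\|_2^2\le C\mu^{1+2\beta}.
\end{equation}

For $u\in H^1(\M)$ and $\kappa>0$ we have
\begin{equation}\label{eq:scale}
\kappa^{-2}E(\kappa u,\M)=E(u,\M)-\frac{\kappa^{p-2}-1}p\,\|u\|_p^p .
\end{equation}
The choice $\kappa^2=\mu/m$ shows that, if $u$ has mass $m\le\mu$, then
\begin{equation}\label{eq:sub}
E(u,\M)\ge\frac m\mu\,\E_\M(\mu),\qquad\text{with strict inequality if }0<m<\mu .
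\end{equation}

A ground state $u$ has no zeros. Indeed, $|u|$ is also a ground state, so it solves \eqref{eq:nls}. At a zero of $|u|$ the outgoing derivatives are nonnegative and add up to zero, so they all vanish. By uniqueness for the Cauchy problem the zero set is open. It is also closed, hence empty.

Lastly, let $X\in\{\Q,\HH,\Gamma\}$ and $d=2$, or $X=\LL$ and $d=1$. The length of $X\cap\{z\in\R^2:|z|<r\}$ is comparable to $r^d$ for $r\ge1/2$. Testing with the multiple of $(1-|z|/R)_+$ that has mass $\mu$, we get
\begin{equation}\label{eq:test}
\E_X(\mu)\le C\mu R^{-2}-c\,\mu^{\frac p2}R^{-\frac{d(p-2)}2}\qquad\forall R\ge1 .
\end{equation}

\subsection{Compactness}
The next lemma is the dichotomy argument of \cite[Section 3]{ADST}, with the domain allowed to grow.

\begin{lemma}\label{lem:comp}
Let the graph $Y$ be the union of subgraphs $X_1\subseteq X_2\subseteq\cdots$, all isometric to $X$, and assume that $\E_X(\mu)\le\E_Y(\mu)$. Let $u_n\in H^1_\mu(X_n)$ satisfy $E(u_n,X_n)\to\E_X(\mu)$ and $\max_K|u_n|\not\to0$ for some compact set $K\subset X_1$. Then $\E_X(\mu)=\E_Y(\mu)$, and $Y$ has a ground state with mass $\mu$.
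\end{lemma}

\begin{proof}
The norms $\|u_n\|_{H^1(X_n)}$ are bounded. Extend both $u_n$ and $u_n'$ by zero to $Y$. Along a subsequence there is $u\in H^1(Y)$, $u\not\equiv0$, such that $u_n\to u$ locally uniformly and $u_n\rightharpoonup u$, $u_n'\rightharpoonup u'$ in $L^2(Y)$. Let $m\in(0,\mu]$ be the mass of $u$, and let $r_n:=(u_n-u)|_{X_n}\in H^1(X_n)$. The integrals of $u^2$, $|u|^p$ and $|u'|^2$ over $Y\setminus X_n$ tend to zero. So weak convergence and the Brezis--Lieb lemma give
\[
\|r_n\|^2_{L^2(X_n)}\to\mu-m<\mu,\qquad E(u_n,X_n)=E(u,Y)+E(r_n,X_n)+o(1).
\]
Applying \eqref{eq:sub} to $r_n$ we obtain $\E_X(\mu)\ge E(u,Y)+(1-m/\mu)\E_X(\mu)$. Together with \eqref{eq:sub} for $u$, this yields
\[
E(u,Y)\le\frac m\mu\,\E_X(\mu)\le\frac m\mu\,\E_Y(\mu)\le E(u,Y).
\]
Equality holds throughout, and in the last step it forces $m=\mu$.
\end{proof}

\subsection{A comparison principle}
A \emph{covering} $\pi:\K\to\B$ is a map that sends each edge of $\K$ isometrically onto an edge of $\B$, and sends the edges at each vertex $\mathbf v$ bijectively onto the edges at $\pi(\mathbf v)$. If such a map exists, we say that $\K$ \emph{folds onto} $\B$. In particular, every copy of $\B$ folds onto $\B$.

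\begin{proposition}\label{prop:cover}
Let $(\K_i)_i$ be subgraphs of $\M$ that fold onto $\B$, and suppose that every edge of $\M$ lies in exactly $N\ge1$ of them. Then
\[
E(u,\M)\ge\E_\B(\mu)\qquad\forall u\in H^1_\mu(\M).
\]
The inequality is strict if $0<\|u\|^2_{L^2(\K_i)}<\mu$ for some $i$.
\end{proposition}

\begin{proof}
Fix $i$ and a covering $\pi:\K_i\to\B$. Set $m_i:=\|u\|^2_{L^2(\K_i)}\le\mu$ and
\[
v(z):=\Big(\sum_{w\in\pi^{-1}(z)}u(w)^2\Big)^{1/2},\qquad z\in\B .
\]
Given an edge $e$ of $\B$, the restrictions of $u$ to the edges above $e$ form a function $U=(u_j)_j\in H^1(e;\ell^2)$. Each vertex above an endpoint of $e$ lies on exactly one of these edges, so $v=|U|_{\ell^2}$ on $e$, endpoints included. Thus $v$ is continuous on $\B$, and on $e$
\[
v^2=\sum_ju_j^2,\qquad |v'|^2\le\sum_j|u_j'|^2,\qquad v^p\ge\sum_j|u_j|^p .
\]
Hence $v\in H^1(\B)$ has mass $m_i$, and by \eqref{eq:sub}
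\[
E(u,\K_i)\ge E(v,\B)\ge\frac{m_i}\mu\,\E_\B(\mu),
\]
where the last inequality is strict if $0<m_i<\mu$. Now sum over $i$, using $\sum_iE(u,\K_i)=N\,E(u,\M)$ and $\sum_im_i=N\mu$. Both series converge absolutely.
\end{proof}

\section{The half-grid and the quarter-grid: proof of Theorem \ref{thm:cross}}\label{sec:cross}

In this section $X\in\{\Q,\HH,\Gamma\}$.

\subsection{The sign of the level}\label{sub:sign}
Taking $R$ large in \eqref{eq:test}, we see that $\E_X(\mu)\le0$ for all $\mu$, and that $\E_X(\mu)<0$ for all $\mu$ if $p<4$.

For $p\ge4$ we need the two-dimensional inequality
\begin{equation}\label{eq:gn2}
\|u\|_4^4\le8\,\|u\|_2^2\,\|u'\|_2^2\qquad\forall u\in H^1(X),
\end{equation}
which follows from the usual argument by rows and columns (compare \cite[Section 2]{ADST}). Let $f=u^2$, and let $h_k$ and $g_j$ be the integrals of $|f'|$ over $X\cap\{y=k\}$ and over $X\cap\{j\le x<j+1\}$. A point of the edge $(j,j+1)\times\{k\}$ of $X$ can be joined to infinity inside either set, so $f^2\le g_jh_k$ on that edge. The integral of $f^2$ over all horizontal edges is therefore at most $\|f'\|_1^2\le4\|u\|_2^2\|u'\|_2^2$. The vertical edges are treated in the same way, and \eqref{eq:gn2} follows.

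Let $p\in[4,6)$. Interpolating between \eqref{eq:gn2} and \eqref{eq:gn1} with $q=6$ gives $\|u\|_p^p\le C\mu^{(p-2)/2}\|u'\|_2^2$ on $H^1_\mu(X)$, so $\E_X(\mu)=0$ for small $\mu$. By \eqref{eq:scale}, the set $\{\mu:\E_X(\mu)<0\}$ is nonempty and open, and with each mass it contains all larger ones. Hence
\begin{equation}\label{eq:crit}
\{\mu:\E_X(\mu)<0\}=(\mu_{p,X},+\infty)\qquad\text{for some }\mu_{p,X}>0 .
\end{equation}
By \eqref{eq:sub} and $\E_X(\mu_{p,X})=0$, every function with mass in $(0,\mu_{p,X})$ has positive energy. So there are no ground states for $\mu<\mu_{p,X}$.

\subsection{Comparison of levels and existence}
The competitor in the next lemma is the one used in \cite[Section 3.2]{BCDT}. We estimate its energy directly, without any information on the sign of the energy on distant edges.

\begin{lemma}\label{lem:strict}
Let $X\subsetneq Y$ be two of the graphs $\Q\subset\HH\subset\Gamma$. Then $\E_X(\mu)\le\E_Y(\mu)$, and the inequality is strict if $Y$ has a ground state with mass $\mu$.
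\end{lemma}

\begin{proof}
Write $Y$ as an increasing union of translates $X_n\subsetneq Y$ of $X$. Given $u\in H^1_\mu(Y)$, let $m_n\to0$ be its mass on $Y\setminus X_n$, and for large $n$ let $\kappa_n:=(1-m_n/\mu)^{-1/2}$. Then $\E_X(\mu)\le E(\kappa_nu,X_n)\to E(u,Y)$, which proves the first claim.

Let now $u$ be a ground state, so that $m_n>0$. We have $\varepsilon_n:=\sup_{Y\setminus X_n}|u|^{p-2}\to0$ and $E(u,X_n)\le E(u,Y)+\varepsilon_nm_n/p$. By convexity, $\kappa_n^{p-2}-1\ge\frac{p-2}{2\mu}m_n$. So \eqref{eq:scale} gives, for large $n$,
\[
\kappa_n^{-2}E(\kappa_nu,X_n)\le\E_Y(\mu)+\frac{m_n}p\Big(\varepsilon_n-\frac{p-2}{2\mu}\|u\|^p_{L^p(X_n)}\Big)<\E_Y(\mu).
\]
Since $\E_Y(\mu)\le0$, we conclude that $\E_X(\mu)<\kappa_n^2\,\E_Y(\mu)\le\E_Y(\mu)$.
\end{proof}

\begin{lemma}[Existence criterion]\label{lem:ex}
If $\E_X(\mu)$ has a minimizing sequence with $\inf_n\|u_n\|_\infty>0$, then $X$ has a ground state with mass $\mu$.
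\end{lemma}

\begin{proof}
Translate $u_n$ and its domain by a vector of $\Z^2$, so that $|u_n|$ attains its maximum on an edge incident at the origin. The new domain is
\[
X_n=\Gamma\cap\{x\le a_n,\ y\ge-b_n\},\qquad a_n,b_n\in\{0,1,2,\dots,+\infty\}.
\]
Along a subsequence, that edge does not depend on $n$, and $(a_n)_n$, $(b_n)_n$ are nondecreasing. Then $Y:=\bigcup_nX_n$ is isometric to $X$ or to a larger member of the chain $\Q\subset\HH\subset\Gamma$, so $\E_X(\mu)\le\E_Y(\mu)$ by Lemma \ref{lem:strict}. By Lemma \ref{lem:comp}, the two levels are equal and $Y$ has a ground state with mass $\mu$. The strict inequality in Lemma \ref{lem:strict} then forces $Y$ to be isometric to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Since $E(u,X)\ge-\frac\mu p\|u\|_\infty^{p-2}$ on $H^1_\mu(X)$, Lemma \ref{lem:ex} gives a ground state whenever $\E_X(\mu)<0$. In view of Section \ref{sub:sign}, this proves (1) and (2), except for existence at $\mu_{p,X}$ when $p>4$. In that case take functions $u_n$ with negative energy and with masses $\mu_n\downarrow\mu_{p,X}$. They are bounded in $H^1(X)$ by \eqref{eq:kin}, and by \eqref{eq:gn2}
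\[
\frac p2\,\|u_n'\|_2^2<\|u_n\|_p^p\le8\mu_n\|u_n\|_\infty^{p-4}\|u_n'\|_2^2 .
\]
Thus $\inf_n\|u_n\|_\infty>0$. The functions $\sqrt{\mu_{p,X}/\mu_n}\,u_n$ form a minimizing sequence for $\E_X(\mu_{p,X})=0$, and Lemma \ref{lem:ex} applies.

Let $(X,Y)$ be as in (4), so that $\E_X\le\E_Y\le0$. If $\E_X(\mu)=0$, the two levels coincide. If $\E_X(\mu)<0$, then $\E_Y(\mu)$ is either zero, or negative and attained. In both cases $\E_X(\mu)<\E_Y(\mu)$, by Lemma \ref{lem:strict} in the second. This proves (4).

Finally, $\E_X\le\E_Y$ and \eqref{eq:crit} give $\mu_{p,X}\le\mu_{p,Y}$. If $p>4$, the level $\E_Y(\mu_{p,Y})=0$ is attained. Lemma \ref{lem:strict} then gives $\E_X(\mu_{p,Y})<0$, that is, $\mu_{p,X}<\mu_{p,Y}$. This proves (3).
\end{proof}

\section{Nonexistence for every mass: proof of Theorem \ref{thm:noex}}\label{sec:noex}

Let $V:=\{0\}\times\R$ be the boundary line of $\HH$, and consider the half-ladders
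\[
T:=\LL\cap\{x\ge0\},\qquad T_n:=\HH\cap\{n\le y\le n+1\}\quad(n\in\Z).
\]
We call \emph{comb} any graph isometric to $V\cup\bigcup_{n\text{ even}}T_n$. Thus a comb consists of a line, its \emph{spine}, in which every second edge is the first rung of a half-ladder, a \emph{tooth}.

\begin{lemma}\label{lem:comb}
A comb folds onto $\LL$.
\end{lemma}

\begin{proof}
Wrap the spine around the boundary of the square $[0,1]^2$, sending the vertex $(0,n)$ to $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$ for $n\equiv0,1,2,3\pmod 4$, respectively. The first rungs of the teeth go alternately to the left side and to the right side of the square. Extend the map isometrically to each tooth, onto $\LL\cap\{x\le0\}$ in the first case and onto $\LL\cap\{x\ge1\}$ in the second. The three edges at each vertex go to the three edges at its image.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
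\begin{scope}
\clip (-4.5,-3.5) rectangle (4.5,4.5);
\draw[gray!50] (-5,-4) grid (0,5);
\draw[very thick] (0,-4)--(0,5);
\foreach \i in {0,...,4}{\draw[very thick] (\i,0) rectangle ++(1,1);}
\foreach \n in {-4,-2,2,4}{\foreach \i in {-5,...,-1}{\draw[very thick] (\i,\n) rectangle ++(1,1);}}
\fill (0,0) circle (5pt);
\node at (2.5,3) {$\CC_0$};
\end{scope}
\begin{scope}[xshift=12cm]
\clip (-4.5,-3.5) rectangle (4.5,4.5);
\draw[gray!50] (-5,-4) grid (0,5);
\draw[very thick] (0,-4)--(0,0)--(1,0)--(1,1)--(0,1)--(0,5);
\foreach \i in {1,...,4}{\draw[very thick] (\i,0) rectangle ++(1,1);}
\foreach \n in {-3,-1,1,3}{\foreach \i in {-5,...,-1}{\draw[very thick] (\i,\n) rectangle ++(1,1);}}
\fill (0,0) circle (5pt);
\node at (2.5,3) {$\CC_1$};
\end{scope}
\end{tikzpicture}
\caption{The combs $\CC_0$ and $\CC_1$ (thick) inside $\G$. The dot is the origin.}
\label{fig:combs}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:noex}]
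Compactly supported functions are dense in $H^1_\mu(\LL)$, and each of them can be translated into $\LL\cap\{x>0\}$ and extended by zero to $\G$. Hence
\begin{equation}\label{eq:upper}
\E_\G(\mu)\le\E_\LL(\mu).
\end{equation}

Let $e_0:=\{0\}\times(0,1)$, and define (see Figure \ref{fig:combs})
\[
\CC_0:=V\cup T\cup\bigcup_{n\text{ even},\ n\ne0}T_n,\qquad\qquad
\CC_1:=\Big(V\cup T\cup\bigcup_{n\text{ odd}}T_n\Big)\setminus e_0 .
\]
Both are combs. The spine of $\CC_0$ is $V$, and $T$ replaces the tooth $T_0$. The spine of $\CC_1$ is $V$ with $e_0$ replaced by the other three sides of $[0,1]^2$, and the middle one of these carries the tooth $\LL\cap\{x\ge1\}$.

Consider the family formed by $\CC_0$, $\CC_1$, $\LL$ and the vertical ladders $\Gamma\cap\{-k-1\le x\le-k\}$, $k=0,1,2,\dots$. All its members fold onto $\LL$, by Lemma \ref{lem:comb}. Every (open) edge of $\G$ lies in exactly three of them:
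\begin{itemize}
\item An edge in $\{x>0\}$ lies in $\CC_0$, $\CC_1$ and $\LL$.
\item An edge of $V$ lies in $\CC_0$, in one vertical ladder, and in exactly one of $\LL$ and $\CC_1$, according to whether it is $e_0$ or not.
\item In $\{x<0\}$, the graphs $\CC_0$, $\CC_1$, $\LL$ together consist of the half-ladders $T_n$, $n\in\Z$, each taken once. A horizontal edge lies in two of these and in one vertical ladder. A vertical edge lies in one of these and in two vertical ladders.
\end{itemize}
By Proposition \ref{prop:cover}, equality holds in \eqref{eq:upper}. A ground state $u$ on $\G$ would have no zeros, so that $0<\|u\|^2_{L^2(\LL)}<\mu$. The same proposition would then give $E(u,\G)>\E_\LL(\mu)=\E_\G(\mu)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:mod}}\label{sec:mod}

We keep the plan of \cite{BCDT}: split off the ladder when the mass is small, and test on the terminal edge when it is large. In the first step, a pointwise bound replaces the asymptotic analysis of the levels.

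\subsection{Nonexistence for small mass}
Let $\mu\le1$. In \eqref{eq:test} for $\LL$ take $R=R_0\mu^{-\beta}$, with $R_0$ large and fixed. Since $(p-2)/2<2$, and since the proof of \eqref{eq:upper} applies to $\Gm$, we get
\begin{equation}\label{eq:ladder}
\E_{\Gm}(\mu)\le\E_\LL(\mu)\le-c\,\mu^{1+2\beta}.
\end{equation}
Suppose that $u$ is a ground state with mass $\mu$ on $\Gm$, and set $A:=\Gm\setminus\LL$. For a large integer $k$, the graph $\Gm$ contains the half-grid $\HH\cap\{x\le-k\}$ and the two quarter-grids $\HH\cap\{\pm y\ge k\}$. On each of these three graphs $X$, integrate $(|u|^3)'$ along a path to infinity and use \eqref{eq:gn2} and \eqref{eq:kin}:
\[
\|u\|_{L^\infty(X)}^3\le3\|u\|_{L^4(X)}^2\|u'\|_2\le C\mu^{\frac12}\|u'\|_2^2\le C\mu^{\frac32+2\beta}.
\]
The three graphs contain all but finitely many edges of $A$. So every point of $A$ is joined to one of them by a path in $\Gm$ of length at most $C$, along which $u$ varies by at most $C\|u'\|_2\le C\mu^{\frac12+\beta}$. Therefore
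\[
\|u\|_{L^\infty(A)}\le C\mu^{\frac{1+\beta}2+\frac\beta6},\qquad\text{that is,}\qquad\|u\|^{p-2}_{L^\infty(A)}\le C\mu^{2\beta+\delta},\quad\delta:=\frac{(p-2)\beta}6>0 .
\]
Let $m>0$ be the mass of $u$ on $A$. By \eqref{eq:sub} on $\LL$ and by \eqref{eq:ladder},
\[
E(u,\Gm)\ge\Big(1-\frac m\mu\Big)\E_\LL(\mu)-\frac mp\|u\|^{p-2}_{L^\infty(A)}\ge\E_\LL(\mu)+m\mu^{2\beta}\big(c-C\mu^\delta\big).
\]
For small $\mu$ the right-hand side exceeds $\E_\LL(\mu)$, which contradicts \eqref{eq:ladder}.

\subsection{Existence for large mass}
On $\R$ and on $\R^+$, the rescaling $\varphi_\mu(t):=\mu^{(1+\beta)/2}\varphi(\mu^\beta t)$ multiplies the mass by $\mu$ and the energy by $\mu^{1+2\beta}$. Moreover, every edge of $\LL$ lies in exactly two of the following four copies of $\R$: the two horizontal lines, and the two square-wave paths that run through all the rungs. Proposition \ref{prop:cover} and Theorem \ref{thm:noex} thus give
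\[
\mu^{1+2\beta}\E_\R(1)=\E_\R(\mu)\le\E_\LL(\mu)=\E_\G(\mu).
\]
In particular $\E_\R(1)<0$ by \eqref{eq:ladder}, and so $\E_\R(2)<2\E_\R(1)$. Take a compactly supported function on $\R$ with mass $2$ and energy below $2\E_\R(1)$, and cut it at a point that halves its mass. One of the two halves is a compactly supported $\varphi\in H^1_1(\R^+)$ with $E(\varphi,\R^+)<\E_\R(1)$. For large $\mu$, the function $\varphi_\mu$ is supported in $[0,1)$, and we can place it on the terminal edge of $\Gm$, with $t=0$ at the vertex of degree $1$. Hence
\begin{equation}\label{eq:gap}
\E_{\Gm}(\mu)<\E_\R(\mu)\le\E_\G(\mu)\qquad\text{for large }\mu .
\end{equation}

For such $\mu$, let $(u_n)_n$ be a minimizing sequence on $\Gm$, and let $K$ be the finite set of vertices of $\Gm$ that are endpoints of deleted edges. Suppose that $u_n\to0$ on $K$. Extend $u_n$ to $\G$, by zero at the deleted vertices and affinely on the deleted edges. Mass and energy change by $o(1)$, so after normalizing the mass we find $\E_\G(\mu)\le\E_{\Gm}(\mu)$, contrary to \eqref{eq:gap}. Thus $\max_K|u_n|\not\to0$, and Lemma \ref{lem:comp} with $X_n=Y=\Gm$ gives a ground state. \qed

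\end{document}
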